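# A short proof of Brudnyi's completion theorem for matrices over $H^\infty$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Brudnyi proved that, on a domain in a covering of a bordered Riemann surface whose fundamental group injects into that of the covering, every rectangular $H^\infty$ matrix whose maximal minors satisfy the corona condition can be completed to a matrix of determinant one, with uniform bounds. We deduce this from the theorems of Carleson and Beurling–Lax on the unit disc, using one explicit family of averaging weights. The Grauert type theorem of the original proof is replaced by a finite product of averages of unitary matrices.

## 1. Introduction

For a matrix function $X$, let $\|X\|$ be the supremum of the operator norms of its values.

Fix an open Riemann surface $M$ and a domain $N\Subset M$ whose inclusion induces an isomorphism $\pi_1(N)\cong\pi_1(M)$. An *$N$-domain* is a domain $U$ in an unbranched covering $R$ of $N$ such that $\pi_1(U)\to\pi_1(R)$ is injective.

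**Theorem 1** (Brudnyi [B2, Theorem 1.1 and the estimate following it]). *Let $U$ be an $N$-domain and let $A$ be an $n\times k$ matrix over $H^\infty(U)$, with $k<n$. Suppose that its $k\times k$ submatrices $A_J$ satisfy*
$$\sum_J|\det A_J|\ge\delta>0\quad\text{on }U .$$
*Then there is an $n\times n$ matrix $\tilde A$ over $H^\infty(U)$ with $\det\tilde A=1$ whose first $k$ columns form $A$. Moreover, $\|\tilde A\|$ and $\|\tilde A^{-1}\|$ are bounded in terms of $\|A\|,\delta,n$ and $N$ only.*

### Previous proofs

Tolokonnikov [T] proved the completion theorem for bordered surfaces. He passes to the disc, applies the Beurling–Lax theorem, and returns to the surface using Forelli's projection [F] and Grauert's theorem. An $N$-domain can have infinite topological type, and the difficulty is to return with bounded functions. The proof in [B2] does this with three ingredients.

1. A Forelli type projection and a corona theorem for $U$. These come from a separate paper [B1], which uses the cohomology of holomorphic Banach bundles.
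2. A Grauert type theorem on a fibrewise Stone–Čech compactification of coverings. Its proof uses Bungart's vanishing theorem, a corona theorem for an auxiliary algebra, maps to Grassmannians, inverse limits and Grauert's Oka principle. Applying it also requires a dimension argument.
3. A Lax–Halmos type theorem for $H^\infty(U)$-modules, deduced from 1 and 2.

Later work builds on these results. Brudnyi and Sasane [BS, Theorem 1.5] deduce from 3 that finitely generated projective $H^\infty(U)$-modules are free. The extension to coverings of surfaces with punctures [B3] uses Theorem 1 as an input. For full coverings, a second proof follows from the stable rank theorem of [B5], which rests on Treil's stable rank theorem and on the structure of the maximal ideal space. I know of no earlier proof of Theorem 1 that avoids this machinery.

### What is new

We prove Theorem 1 in full, including the estimate, without any of 1–3. The proof uses no bundles, sheaves, maximal ideal spaces or Oka principle.

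The main new step is the elementary proof of Lemma 3. This lemma is the consequence of the Grauert type theorem that is actually needed, namely [B2, Theorem 1.6]. There its constant depends on the size of the matrices, and here it does not. The Grauert type theorem itself is bypassed, not reproved.

The outline is still Tolokonnikov's. The weights in Lemma 2 come from the method of Ahlfors [A] and Bers [Be] for writing an automorphic form as a Poincaré series. Averaging with such series goes back to Earle and Marden [EM]; see also [BD] and [Mc]. Following a homotopy in small steps is a standard device. The Beurling–Lax theorem is applied directly to idempotents, on the disc, in [B4, §2].

### Classical results used

We use uniformization and two standard facts about open Riemann surfaces. Their fundamental groups are free [AS, Ch. I]. They carry nonconstant holomorphic functions and holomorphic 1-forms without zeros [Fo, §26].

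We also use two theorems on the unit disc $\mathbb D$. Both underlie the original proof too, and the first is contained in the case $U=\mathbb D$, $k=1$ of Theorem 1.

**Carleson's theorem** ([C]; [G, Ch. VIII]). *If $f_1,\dots,f_s\in H^\infty(\mathbb D)$ and $\sum|f_j|\ge\delta>0$, then $\sum c_jf_j=1$ for some $c_j\in H^\infty(\mathbb D)$ bounded in terms of $s$, $\delta$ and $\max\|f_j\|$.*

Write $H^2_n$ for the Hardy space of $\mathbb C^n$-valued functions on $\mathbb D$. A matrix $\Theta$ over $H^\infty(\mathbb D)$ is *inner* if $\Theta^*\Theta=I$ a.e. on $\partial\mathbb D$.

**Beurling–Lax theorem** ([N, Lecture I]). *A nonzero closed subspace of $H^2_n$ invariant under multiplication by $z$ equals $\Theta H^2_m$ for some $m$ and some inner $n\times m$ matrix $\Theta$. This matrix is unique up to a constant unitary right factor.*

## 2. Averaging weights

Choose domains $N\Subset M_0\Subset M_1\Subset M$. Both $M_0$ and $M_1$ carry nonconstant bounded holomorphic functions, so they are hyperbolic. Let $p:\Delta\to M_0$ be the universal covering, where $\Delta$ is a second copy of the unit disc. Its deck group $\Gamma$ is a countable free group. These choices do not involve $U$.

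The composite $U\hookrightarrow R\to N\hookrightarrow M_0$ is injective on fundamental groups, because its composite with $M_0\hookrightarrow M$ is. It lifts to a nonconstant holomorphic map $\varphi$ from the universal cover of $U$ to $\Delta$. That cover is therefore $\mathbb D$. Write $U=\mathbb D/G$, and identify functions on $U$ with $G$-invariant functions on $\mathbb D$. By the injectivity, we may regard $G$ as a subgroup of $\Gamma$ in such a way that
$$\varphi(gz)=g\varphi(z)\qquad(g\in G,\ z\in\mathbb D).\tag{1}$$

Choose a representative of each coset $G\gamma$, with $1$ representing $G$. Write $\gamma=r(\gamma)\tau$, where $\tau$ is the representative of $G\gamma$. This defines a map $r:\Gamma\to G$ with
$$r(1)=1,\qquad r(g\gamma)=g\,r(\gamma)\qquad(g\in G,\ \gamma\in\Gamma).\tag{2}$$

**Lemma 2.** *There are numbers $a_\gamma\ge0$, independent of $U$, with $a:=\sum_{\gamma\in\Gamma}a_\gamma<\infty$, and holomorphic functions $h_\gamma$ on $\mathbb D$, $\gamma\in\Gamma$, such that:*

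* (a) *$\sum_\gamma h_\gamma(z)=1$ for all $z\in\mathbb D$;*
* (b) *$h_{g\gamma}(gz)=h_\gamma(z)$ for all $g\in G$, $\gamma\in\Gamma$, $z\in\mathbb D$;*
* (c) *for each $z\in\mathbb D$ there is $\beta\in\Gamma$ such that $|h_{\beta\gamma}(z)|\le a_\gamma$ for all $\gamma\in\Gamma$.*

*Proof.* Let $\omega$ be a holomorphic 1-form on $M$ without zeros. Write $p^*\omega=v(w)\,dw$ and put $q=v^2$. Then $q$ has no zeros, and $q(\gamma w)\gamma'(w)^2=q(w)$ for $\gamma\in\Gamma$.

In the hyperbolic metric of $M_1$, the form $\omega$ is bounded on the compact set $\overline{M_0}$. The Schwarz–Pick lemma for $p:\Delta\to M_1$ therefore shows that $(1-|w|^2)^2|q(w)|$ is bounded. Hence the kernel
$$\kappa(\zeta,w)=\frac3\pi\,\frac{q(w)}{q(\zeta)}\,\frac{(1-|w|^2)^2}{(1-\zeta\bar w)^4}$$
is holomorphic in $\zeta$ and bounded on $L\times\Delta$ for every compact $L\subset\Delta$. With $\lambda$ denoting Euclidean area, it satisfies
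$$\int_\Delta\kappa(\zeta,w)\,d\lambda(w)=1,\qquad \kappa(\gamma\zeta,\gamma w)\,|\gamma'(w)|^2=\kappa(\zeta,w)\quad(\gamma\in\Gamma).\tag{3}$$
The first identity is the weighted Bergman reproducing formula for $q$. To check it, expand in power series, use polar coordinates, and note that $3\int_0^1t^j(1-t)^2dt=\binom{j+3}{3}^{-1}$. The second follows from the transformation rule for $q$ and the identity $(1-\gamma(\zeta)\overline{\gamma(w)})^2=\gamma'(\zeta)\overline{\gamma'(w)}(1-\zeta\bar w)^2$.

Let $\Omega\subset\Delta$ be a Borel set meeting each $\Gamma$-orbit exactly once. Fix a compact set $L\subset\Delta$ with $p(L)\supset\overline N$. Put
$$h_\gamma(z)=\int_{\gamma\Omega}\kappa(\varphi(z),w)\,d\lambda(w),\qquad a_\gamma=\lambda(\gamma\Omega)\,\sup_{L\times\Delta}|\kappa| .$$
The sets $\gamma\Omega$ partition $\Delta$, which gives $a<\infty$ and (a). Property (b) follows from (1), (3) and a change of variables. For (c), write $\varphi(z)=\beta\zeta$ with $\beta\in\Gamma$ and $\zeta\in L$. Then (3) gives $h_{\beta\gamma}(z)=\int_{\gamma\Omega}\kappa(\zeta,w)\,d\lambda(w)$, which has modulus at most $a_\gamma$. ∎

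If $T_\gamma$ are holomorphic matrix functions on $\mathbb D$ with $\|T_\gamma\|\le c$, then (c) shows that $\sum_\gamma h_\gamma T_\gamma$ converges absolutely at each point, with partial sums bounded by $ac$. By Vitali's theorem the sum is holomorphic, and its norm is at most $ac$.

## 3. Bounded invertible functions with prescribed monodromy

Let $\mathcal U_m$ be the group of unitary $m\times m$ matrices.

**Lemma 3.** *There is a constant $C$, depending only on $N$, with the following property. For every $m$ and every homomorphism $\rho:G\to\mathcal U_m$ there is a holomorphic map $F:\mathbb D\to GL_m(\mathbb C)$ with*
$$F(gz)=\rho(g)F(z)\quad(g\in G),\qquad \|F\|\le C,\qquad\|F^{-1}\|\le C .$$

The single average $\sum h_\gamma\,\rho(r(\gamma))$ is bounded and transforms correctly, but it need not be invertible. So we move from the trivial representation to $\rho$ in small steps and average once at each step. Each of these averages is close to a unitary matrix at every point.

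*Proof.* Fix a free basis of $\Gamma$, and let $|\gamma|$ be the word length. By dominated convergence there is an integer $\ell\ge1$, independent of $U$, $m$ and $\rho$, such that
$$\sum_\gamma a_\gamma\min\Big(2,\frac{\pi|\gamma|}{\ell}\Big)\le\frac12 .\tag{4}$$

*The deformation.* Write each $u\in\mathcal U_m$ as $e^{iH}$, where $H$ is the unique such Hermitian matrix with spectrum in $(-\pi,\pi]$, and put $u^t=e^{itH}$. Then $\|u^t-u^s\|\le\pi|t-s|$ for real $s,t$.

Let $\sigma=\rho\circ r$. The Cayley graph of $\Gamma$ is a tree. So for each $t\in[0,1]$ there is a unique map $\sigma_t:\Gamma\to\mathcal U_m$ such that
$$\sigma_t(1)=I,\qquad \sigma_t(\gamma)^{-1}\sigma_t(\gamma x)=\big(\sigma(\gamma)^{-1}\sigma(\gamma x)\big)^t\tag{5}$$
for all $\gamma\in\Gamma$ and all basis elements $x$. In particular, $\sigma_0\equiv I$ and $\sigma_1=\sigma$.

Let $g\in G$. By (2), the matrix $\sigma(\gamma)^{-1}\sigma(\gamma x)$ is unchanged when $\gamma$ is replaced by $g\gamma$. Hence $\gamma\mapsto\sigma_t(g)^{-1}\sigma_t(g\gamma)$ also solves (5), and uniqueness gives
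$$\sigma_t(g\gamma)=\sigma_t(g)\,\sigma_t(\gamma)\qquad(g\in G,\ \gamma\in\Gamma).\tag{6}$$

For $\beta,\gamma\in\Gamma$, follow the path from $\beta$ to $\beta\gamma$ in the tree. This expresses $\sigma_t(\beta)^{-1}\sigma_t(\beta\gamma)$ as a product of $|\gamma|$ unitary factors $u^{\pm t}$, with each $u$ independent of $t$. Therefore
$$\big\|\sigma_t(\beta)^{-1}\sigma_t(\beta\gamma)-\sigma_s(\beta)^{-1}\sigma_s(\beta\gamma)\big\|\le\pi|\gamma|\,|t-s| .\tag{7}$$

*The averages.* For $j=1,\dots,\ell$, let $t=j/\ell$ and $s=(j-1)/\ell$, and put
$$T_j(\gamma)=\sigma_t(\gamma)\sigma_s(\gamma)^{-1},\qquad F_j(z)=\sum_\gamma h_\gamma(z)\,T_j(\gamma).$$
By (b) and (6),
$$F_j(gz)=\sum_\gamma h_{g\gamma}(gz)\,T_j(g\gamma)=\sigma_t(g)\,F_j(z)\,\sigma_s(g)^{-1}\qquad(g\in G).\tag{8}$$

Multiplying the difference in (7) by $\sigma_t(\beta)$ on the left and by $\sigma_s(\beta\gamma)^{-1}$ on the right turns it into $T_j(\beta\gamma)-T_j(\beta)$. All these matrices are unitary, so
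$$\|T_j(\beta\gamma)-T_j(\beta)\|\le\min\big(2,\pi|\gamma|/\ell\big).$$
Given $z\in\mathbb D$, take $\beta$ as in (c). By (a) and (4),
$$\|F_j(z)-T_j(\beta)\|=\Big\|\sum_\gamma h_{\beta\gamma}(z)\big(T_j(\beta\gamma)-T_j(\beta)\big)\Big\|\le\frac12 .$$
Since $T_j(\beta)$ is unitary, $F_j(z)$ is invertible, and both it and its inverse have norm at most $2$.

Put $F=F_\ell\cdots F_2F_1$ and $C=2^\ell$. The factors in (8) telescope, giving
$$F(gz)=\sigma_1(g)F(z)\sigma_0(g)^{-1}=\rho(g)F(z).\qquad∎$$

## 4. Proof of Theorem 1

Regard $A$ as a $G$-invariant matrix function on $\mathbb D$.

**Step 1: an invariant left inverse.** Write $A_J=E_JA$, where $E_J$ is the constant $k\times n$ matrix selecting the rows in $J$. Carleson's theorem gives $c_J\in H^\infty(\mathbb D)$ with $\sum_J c_J\det A_J=1$. Then
$$B_0=\sum_Jc_J\operatorname{adj}(A_J)\,E_J$$
satisfies $B_0A=I_k$, and $\|B_0\|$ is bounded in terms of $\|A\|,\delta,n$. Put
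$$B(z)=\sum_\gamma h_\gamma(z)\,B_0\big(r(\gamma)^{-1}z\big).$$
Then $\|B\|\le a\|B_0\|$. By (b) and (2), $B$ is $G$-invariant. Since $A(z)=A(r(\gamma)^{-1}z)$, property (a) gives $BA=I_k$.

Thus $P=I_n-AB$ is an idempotent matrix over $H^\infty(U)$, with trace $n-k>0$.

**Step 2: factoring $P$ on the disc.** The space $\mathcal E=\{u\in H^2_n:Pu=u\}$ is closed, is invariant under multiplication by $z$, and contains the columns of $P$. By the Beurling–Lax theorem, $\mathcal E=\Theta H^2_m$ with $\Theta$ inner. Hence $P\Theta=\Theta$, and $P=\Theta S$ for some $m\times n$ matrix $S$ with entries in $H^2$.

Almost everywhere on $\partial\mathbb D$ we have $S=\Theta^*P$ and $S\Theta=\Theta^*P\Theta=I_m$. It follows that $\|S\|\le\|P\|$ and $S\Theta=I_m$ on $\mathbb D$. Taking traces gives $m=\operatorname{tr}P=n-k$.

**Step 3: making the factors invariant.** Let $g\in G$. Composition with $g$ is a bijection of $H^2$ and takes inner matrices to inner matrices. It maps $\mathcal E$ onto itself, because $P\circ g=P$. So $(\Theta\circ g)H^2_m=\mathcal E$, and uniqueness in the Beurling–Lax theorem gives
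$$\Theta(gz)=\Theta(z)\rho(g)^{-1}$$
for a unique $\rho(g)\in\mathcal U_m$. Since $\Theta(g_1g_2z)=\Theta(z)\rho(g_2)^{-1}\rho(g_1)^{-1}$, the map $\rho$ is a homomorphism.

Take $F$ from Lemma 3 and put $Y=\Theta F$ and $Z=F^{-1}S$. Then
$$YZ=P,\qquad ZY=I_m,\qquad\|Y\|\le C,\qquad\|Z\|\le C\|P\|.\tag{9}$$
The matrix $Y$ is $G$-invariant by construction. So is $Z$: we have $Y(Z\circ g)=P=YZ$, and $Y$ has a left inverse. Thus $Y$ and $Z$ are matrices over $H^\infty(U)$.

**Step 4: the completion.** The $n\times n$ matrices
$$W=\begin{pmatrix}A&Y\end{pmatrix},\qquad W'=\begin{pmatrix}B\\ Z\end{pmatrix}$$
over $H^\infty(U)$ satisfy $WW'=AB+P=I_n$, and
$$\|W\|\le\|A\|+C,\qquad\|W'\|\le\|B\|+C\big(1+\|A\|\,\|B\|\big).$$
Let $\tilde A$ be $W$ with its last column multiplied by $d=\det W'=1/\det W$. Then $\det\tilde A=1$. Since $k<n$, the first $k$ columns of $\tilde A$ still form $A$. Finally, $\|d\|\le\|W'\|^n$ and $\|1/d\|\le\|W\|^n$. Hence $\|\tilde A\|$ and $\|\tilde A^{-1}\|$ are bounded in terms of $\|A\|,\delta,n$ and $N$ only. ∎

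**Remark.** Steps 2 and 3 apply to every nonzero idempotent matrix $P$ over $H^\infty(U)$, with $m=\operatorname{tr}P$. By (9), the columns of $Y$ are a basis of the range of $P$. This also proves the projective freeness theorem [BS, Theorem 1.5], with a constant $C$ independent of $U$ and of the size and rank of $P$.
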